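\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm O}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}

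\begin{document}
\title[Punctured surface groups and Fuchsian groups]{Representations of Punctured Surface Groups and Fuchsian Groups in the Projective General Linear Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a punctured oriented surface of genus $g\geq2$ and an arbitrary conjugacy class of $\PGL(n,\R)$ at each puncture, we determine the connected components of the moduli space of reductive representations, for every $n\geq3$. There is one component for each topological type, together with Hitchin components whose number is given by a parity condition on the Jordan forms.

We also count the components for every cocompact Fuchsian group of positive genus, and show that the formula for arbitrary classes fails in genus one.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed oriented surface of genus $g$, let $X^\circ$ be the complement of $k\geq1$ points $x_1,\dots,x_k$, and write
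$$\pi=\pi_1X^\circ=\Big\langle a_i,b_i,\gamma_j\ \Big|\ \prod_{i=1}^g[a_i,b_i]\prod_{j=1}^k\gamma_j=1\Big\rangle.$$
For a tuple $\cC=(C_1,\dots,C_k)$ of conjugacy classes of $\PGL(n,\R)$, put
$$\cR_{\PGL(n,\R)}(\cC)=\{\rho\in\Hom^{\rm red}(\pi,\PGL(n,\R))\mid\rho(\gamma_j)\in C_j\}/\PGL(n,\R),$$
where the superscript indicates reductive representations. Our aim is to count the connected components of this space for $n\geq3$, with no semisimplicity, regularity or genericity assumption on $\cC$. We always assume that an even number of the $C_j$ lie outside the identity component, since otherwise the space is empty.

When the classes are trivial, this is the character variety of the closed surface. For $g\geq2$ it has $3$ components if $n$ is odd, by Hitchin \cite{Hi}, and $2^{2g+1}+2$ if $n\geq4$ is even, by the main theorem of Oliveira \cite{Ol}. The group $\GL(n,\R)$ is treated in \cite{BGG}, and the case $n=2$ in \cite{Go,Xia}. With punctures, much is known for $n=2$: see Goldman \cite{Go}, Mondello \cite{Mon}, Ryu and Yang \cite{RY}, and Kim and Wan \cite{KW}. In higher rank, Hitchin components have been constructed for particular boundary conditions in \cite{BAG,LM,BGM,KSZ}, and for orbifolds by Alessandrini, Lee and Schaffhauser \cite{ALS}. These works do not count all the components.

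The method of \cite{Hi,Ol} is to find the minima of the $L^2$-norm of the Higgs field. For general $\cC$ this norm is infinite, and rescaling the Higgs field changes $\cC$. We use an algebraic version of the functional, and we let the Higgs field degenerate inside a larger space in which the residues vary. A normality statement for this space allows us to return to the original classes. The components on which the functional stays positive are then counted by means of spectral curves.

To state the answer, call \emph{columns} of $c\in\GL(n,\R)$ the pairs $(\lambda,m)$, where $\lambda\in\C$ and
$$m=\dim\ker(c-\lambda)^i-\dim\ker(c-\lambda)^{i-1}>0,\qquad i=1,2,\dots,$$
listed with repetitions. For semisimple $c$ these are the eigenvalues with their multiplicities. We say that $c$ is
\begin{itemize}
\item \emph{even} if each column with $\lambda\in\R_{<0}$ occurs an even number of times (equivalently, all Jordan blocks with negative eigenvalue have even size);
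\item \emph{balanced} if each column with $(-1)^{m-1}\lambda\in\R_{<0}$ occurs an even number of times.
\end{itemize}
A class $C$ of $\PGL(n,\R)$ has one or two \emph{lifts} to conjugacy classes of $\SL^\pm(n,\R)=\{\det=\pm1\}$. Let $\sigma(C)$ be the number of even lifts and $\tau(C)$ the number of balanced lifts.

Put $N(\cC)=1$ for $n$ odd. For $n$ even, choose $c_j$ in a lift of $C_j$ and put $N(\cC)=2^{2g}\nu$, where $\nu$ is the index in $\{\pm1\}^{k+1}$ of the subgroup
$$\big\{(\epsilon_1\cdots\epsilon_k,\delta\det u_1,\dots,\delta\det u_k)\ \big|\ \delta,\epsilon_j=\pm1,\ u_j\in\SL^\pm(n,\R),\ u_jc_ju_j^{-1}=\epsilon_jc_j\big\}.$$

\begin{theorem}\label{main}
Let $g\geq2$ and $n\geq3$. Then $\cR_{\PGL(n,\R)}(\cC)$ has exactly
\begin{equation}\label{count}
N(\cC)+\prod_{j=1}^k\sigma(C_j)+\prod_{j=1}^k\tau(C_j)
\end{equation}
connected components. The last term counts the Hitchin components, which consist of absolutely irreducible representations. Each topological type contains exactly one of the other components.
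\end{theorem}

Topological types and Hitchin components are defined in Sections \ref{top} and \ref{compM}. For trivial classes, $\sigma=\tau=1$ and $\nu=2$, and we recover the numbers of Hitchin and Oliveira. As another example, take one puncture with holonomy $\mathrm{diag}(\lambda,\lambda,\lambda^{-2})$, $\lambda\neq1$. There are two components, and one of them is a Hitchin component precisely when $\lambda<0$.

The assumption on the genus cannot be removed, but it can be weakened for classes of finite order.

\begin{theorem}\label{main2}
Let $g=1$ and $n\geq3$.
\begin{enumerate}
\item If the $C_j$ have finite order and are not all trivial, then the conclusion of Theorem \ref{main} holds. If they are all trivial, it holds without the Hitchin component.
\item If $n=3$, $k=1$ and $C_1$ is regular unipotent, then there are at least $8$ components, whereas \eqref{count} equals $3$.
\end{enumerate}
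\end{theorem}

Summing over the possible classes of the elliptic generators gives the count for every cocompact Fuchsian group of positive genus and every $n\geq3$. For odd $n$ the sum is as follows.

\begin{corollary}\label{fuchs}
For $r\geq1$, the $\PGL(2r+1,\R)$-character variety of a cocompact Fuchsian group of signature $(g;m_1,\dots,m_k)$ has
$$2\prod_j\binom{r+\lfloor m_j/2\rfloor}{r}+\prod_j\binom{r+\lfloor(m_j-1)/2\rfloor}{r}$$
connected components if $g\geq2$, and one fewer if $g=1$.
\end{corollary}

We do not determine the components in genus zero, or in genus one for classes of infinite order.

\section{Representations of $\pi$ and filtered Higgs bundles}\label{prelim}

\subsection{Representations}
Unless stated otherwise, $g\geq2$ and $n\geq3$. Since $\pi$ is free, projective representations lift, so we mostly work with $\GL(n,\R)$. Fix $c_j\in\SL^\pm(n,\R)$ with $\prod\det c_j=1$. Let $\Hom_c$ be the space of all $\rho:\pi\to\GL(n,\R)$ with $\rho(\gamma_j)$ conjugate to $c_j$. Let $\cR$ be the space of conjugacy classes of the reductive ones, and $\cR^{\rm irr}$ the open subset of absolutely irreducible ones. We write $A_i=\rho(a_i)$ and $B_i=\rho(b_i)$.

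\subsection{Filtered Higgs bundles}
Choose a complex structure on $X$ and a coordinate $z$ at each puncture. Let $K$ be the canonical bundle, $D=\sum x_j$ and $\Omega=K(D)$.

A \emph{filtered bundle} is an algebraic vector bundle $V$ on $X^\circ$ with, at each puncture, a valuation $v$ on $V\otimes\C((z))$ which in some basis has the form $v(\sum f_ie_i)=\min(\mathrm{ord}f_i+\alpha_i)$. The $\alpha_i$, taken in $\R/\Z$, are the \emph{weights}. The conditions $v\geq\alpha$ and $v>\alpha$ define vector bundles $V^{\geq\alpha}$ and $V^{>\alpha}$ on $X$. The \emph{graded fibre} at $x_j$ is $\bigoplus_{\alpha\in\R/\Z}(V^{\geq\alpha}/V^{>\alpha})_{x_j}$, and
$$\deg V=\int_{-1}^0\deg V^{\geq\alpha}\,d\alpha\ \geq\ \deg V^{\geq0}.$$
Subbundles, quotients, duals and tensor products carry the induced valuations. The Serre dual of $V^{>0}\otimes\Omega$ is $(V^*)^{\geq0}$. By Riemann--Roch,
\begin{equation}\label{RR}
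\langle V,W\rangle:=-\chi(\Hom(V,W)^{\geq0})\geq(g-1)\rk V\rk W-\deg\Hom(V,W).
\end{equation}

A \emph{Higgs bundle} will be a filtered bundle of degree zero with a map $\Phi:V\to V\otimes\Omega$ which does not decrease valuations. Its \emph{residue} is the induced endomorphism of the graded fibres. It is \emph{stable} (\emph{semistable}) if all proper non-zero invariant subbundles have negative (non-positive) degree. Semistable Higgs bundles form an abelian category, and their morphisms have constant rank on $X^\circ$.

An \emph{orthogonal} Higgs bundle has in addition a symmetric form $Q$, inducing a filtered isomorphism $V\cong V^*$, for which $\Phi$ is symmetric. Then $\End V=\fh\oplus\fm$, where $\fh=\Lambda^2V$ and $\fm=S^2V$.

\subsection{The correspondence}
To an eigenvalue $\lambda$ attach the weight $-\arg\lambda/2\pi$ and the number $r=\sqrt{-1}\log|\lambda|/4\pi$; the signs are conventional and play no role. Replacing each Jordan block of $c_j$ by a block of the same size, with this weight and with eigenvalue $r$, gives a graded space $\Gamma_j$ with an endomorphism $R_j$. It has a non-degenerate quadratic form which pairs opposite weights, makes $R_j$ symmetric, and makes the summands coming from the real Jordan blocks of $c_j$ orthogonal. The first two properties determine the form up to isomorphism, because an invertible symmetric operator has a square root which is a polynomial in it. Write $\Gamma=(\Gamma_j)$ and $R=(R_j)$.

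\begin{theorem}[Simpson \cite{Si}]\label{simpson}
A tame harmonic bundle on $X^\circ$, filtered by order of growth, is a direct sum of stable Higgs bundles, compatibly with duals and tensor products. Every stable Higgs bundle arises in this way from a metric which is unique up to scale. Monodromy gives a bijection between stable Higgs bundles with local data $(\Gamma,R)$ and irreducible complex representations with local monodromies conjugate to the $c_j$.
\end{theorem}

Complex conjugation corresponds to $(V,\Phi)\mapsto(V^*,\Phi^t)$, and real structures correspond to symmetric forms; see also \cite{BGM}. Thus $\cR^{\rm irr}$ is in bijection with the moduli space $\M$ of stable orthogonal Higgs bundles with local data $(\Gamma,R)$. We include a proof of the continuity properties that we need for arbitrary Jordan forms; compare \cite{BBT} for unipotent monodromy.

\begin{proposition}\label{homeo}
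The bijection $\cR^{\rm irr}\to\M$ is a homeomorphism, compatible with the underlying continuous families of orthogonal bundles on $X^\circ$. If absolutely irreducible $\rho_i$ converge to $\rho\in\Hom_c$, then a subsequence of their Higgs bundles converges to a semistable Higgs bundle, which is stable if and only if $\rho$ is absolutely irreducible.
\end{proposition}

\begin{proof}
We may forget $Q$, which is unique up to scale on a stable object. Suppose first that $V_i\in\M$ converge, in a family, to a semistable $V$, and let $h_i$ be the harmonic metrics. By Simpson's main estimate (\cite[Theorem 1]{Si}, \cite[Chapter 7]{Mo}), $|\Phi_i|_{h_i}$ is bounded on compact sets, and the curvature of $h_i$ is $O(|z|^{-2}(\log|z|)^{-2})$. The constants are independent of $i$, since the characteristic polynomials are bounded and are fixed at $D$. By Uhlenbeck compactness, a subsequence converges smoothly on compact sets, up to unitary gauge, to a tame harmonic bundle $V'$.

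Scale $h_i$ so that the identity $u_i:V_i\to(V_i,h_i)$ has supremum norm $1$ on a large compact core of $X^\circ$, using convergent reference metrics on the source. Take convergent holomorphic frames adapted to the valuations, and let $e$ be a frame vector with valuation $\alpha$. For a large constant $b$ independent of $i$, the function
$$\log|e|_{h_i}-\alpha\log|z|-b\log(-\log|z|)$$
is subharmonic. It grows more slowly than every positive multiple of $-\log|z|$, so it is bounded above by its maximum on a fixed circle in the core. Hence a subsequence of the $u_i$ converges to a non-zero filtered Higgs morphism $V\to V'$. This is an isomorphism if $V$ or $V'$ is stable. In particular, $\M\to\cR^{\rm irr}$ is continuous.

Now let $\rho_i\to\rho$. The Hitchin map on semistable parabolic Higgs bundles is proper \cite{Yo}. By the above, all the assertions therefore follow once we bound the characteristic polynomials. For this it suffices to bound the energy, on the core, of the equivariant harmonic maps $f_i$.

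Use cylindrical coordinates $(x,y)\in\R/\Z\times[1,\infty)$ on each cusp. Write $c_j=c_e\exp(S+U)$ for the real Jordan decomposition, and complete $U$ to an $\mathfrak{sl}_2$-triple, with neutral element $H$, centralizing $c_e$ and $S$. For a suitable base point $o$ of the symmetric space, the model map $\exp(x(S+U))y^{H/2}o$ has energy density $\ell^2+O(y^{-2})$, where $\ell$ is the translation length of $c_j$. Since $\rho(\gamma_j)$ is conjugate to $c_j$, there are $\rho_i$-equivariant maps $f_i^0$ which are translates of the models on the cusps and have uniformly bounded energy on the core. By the norm estimates \cite[\S\S5--7]{Si}, the distance from $f_i$ to $f_i^0$ is at most some $d_i<\infty$.

Let $\beta$ equal $1$ on the core and decrease linearly to $0$ over a length $T$ of each cusp. Convexity of the energy density and harmonicity give
$$\int\beta^2|df_i|^2\leq\int\beta^2|df_i^0|^2+4d_i\int\beta|\beta'||\partial_yf_i|.$$
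The last term is at most $\int_{\rm cusps}\beta^2|\partial_yf_i|^2+4kd_i^2/T$. Moreover $\int|\partial_xf_i|^2dx\geq\ell^2$ on each circle. Cancelling these terms and letting $T\to\infty$ gives a bound independent of $i$.
\end{proof}

\section{Topological invariants for bundles with prescribed boundary holonomy}\label{top}

Let $G$ be $\GL(n,\R)$ or $\PGL(n,\R)$, and let $\Sigma\subset X^\circ$ be the complement of small open discs around the punctures. A \emph{topological type} is an isomorphism class of $G$-bundles on $\Sigma$ equipped with a flat structure over $\partial\Sigma$ whose holonomies lie in the prescribed classes $C_j$. For trivial classes this is the notion used in \cite{Ol}.

Let $\cY=G^{2g}\times\prod C_j$, let $\mu:\cY\to G_0$ evaluate the relator, and let $\widetilde\cY$ be the pull-back of the universal cover of the identity component $G_0$. A point of $\cY$ defines a flat bundle on $\Sigma$ minus a disc, and a lift to $\widetilde\cY$ extends the bundle over the disc. The complement of the disc retracts onto a graph containing $\partial\Sigma$, and the connections over this graph with given boundary values form a convex set. Hence the set of types is $\pi_0(\widetilde\cY)/G$. In particular, the type of a representation is locally constant.

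Let $\zeta$ generate $\pi_1\SL(n,\R)=\Z_2$. An \emph{odd block} is a Jordan block of odd size with real eigenvalue; its sign is the sign of the eigenvalue. The component group of the centralizer of $c\in\GL(n,\R)$ is generated by the matrices equal to $-1$ on one Jordan block with real eigenvalue and to $1$ on the others. If $u$ is a product of these and $u_t$ is a path from $I$ to $u$, then the loop $[u_t,c]$ has class
\begin{equation}\label{loop}
\zeta^m,\qquad m=\#\{\text{negative odd blocks on which }u=-1\}.
\end{equation}
Indeed, this class is $w_2$ of the flat bundle on a torus with holonomies $u,c$, and Whitney's formula applies.

\begin{proposition}\label{types}
For $\PGL(n,\R)$ there are $N(\cC)+\prod\sigma(C_j)$ topological types.
\end{proposition}

\begin{proof}
The involution $\zeta$ acts on the types. If $n$ is odd, $\widetilde\cY/\zeta=\cY$ is connected. If $n$ is even, $\widetilde\cY/\zeta$ is the product of $G^{2g}$ and the preimages of the $C_j$ in $\SL^\pm(n,\R)$, modulo even numbers of sign changes. In both cases $\zeta$ has $N(\cC)$ orbits. It remains to count the free ones.

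The components of $\widetilde\cY$ over a component $\cY'$ of $\cY$ form a torsor under $\pi_1G/\Pi$, where $\Pi=\mu_*\pi_1\cY'$. If $\sigma(C_j)=0$, then $c_j$ has odd blocks of both signs, so $\zeta\in\Pi$ by \eqref{loop} and no orbit is free. Assume that all $\sigma(C_j)>0$. For $n$ odd, these numbers equal $1$, and $\Pi$ is trivial by \eqref{loop}, as required.

For $n$ even, $\pi_1G=\{1,\zeta,\omega,\zeta\omega\}$, which is $\Z_2^2$ when $4\mid n$, and a reflection interchanges $\omega$ and $\zeta\omega$ (see \cite[\S3]{Ol}). So $\zeta\in\Pi$ unless all $A_i,B_i$ lie in $G_0$. There are three kinds of classes.
\begin{itemize}
\item If $c_j$ has odd blocks, then $\sigma=1$, and $C_j$ is connected and contributes nothing to $\Pi$.
\item If $c_j$ has no odd blocks and is not conjugate to $-c_j$, then $\sigma=2$, and $C_j$ has two components, which contribute nothing. Let $p$ be the number of these classes.
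\item If $c_j$ has no odd blocks and is conjugate to $-c_j$, then $\sigma=1$. A conjugating matrix has determinant of sign $(-1)^{n/2}$: we can take it to interchange pairs of blocks of even real dimension and to be antilinear on the blocks with imaginary eigenvalues. If $4\nmid n$, then $C_j$ is connected and contributes nothing. If $4\mid n$, it has two components, contributing $\langle\omega\rangle$ and $\langle\zeta\omega\rangle$ respectively.
\end{itemize}
It follows that $\zeta$ has $2^{p+1}$ free orbits on $\pi_0\widetilde\cY$. If some $C_j$ is disconnected, a reflection permutes them freely, leaving $2^p$. Otherwise $p=0$, and a reflection $\iota$ acts on their union with $\iota(\omega x)=\zeta\omega\iota(x)$. It either interchanges the two orbits, or preserves both and acts trivially on exactly one. In every case $2^p=\prod\sigma(C_j)$ free orbits remain.
\end{proof}

\section{Representations and topological classification}

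We return to $\GL(n,\R)$. A type is \emph{orientable} if its vector bundle is.

\begin{proposition}\label{nonempty}
Every type contains a reductive representation. An orientable type contains one with $B_1=I$.
\end{proposition}

\begin{proof}
Choose the images of all generators except $a_2,b_2$ in the prescribed components. We must solve $[A_2,B_2]=c$ for some $c\in\SL(n,\R)$. By Sourour's theorem \cite{So}, a non-scalar invertible matrix is a product of two matrices with any prescribed real eigenvalues compatible with its determinant. So, for non-scalar $c$, there is a solution in which $B_2$ has distinct real eigenvalues of both signs, and determinant of either prescribed sign. We may multiply $A_2$ on the right by sign matrices in an eigenbasis of $B_2$. This realizes both signs of $\det A_2$ and, by \eqref{loop}, both lifts to $\widetilde\cY$.

For a general pair $(A_1,B_1)$, the matrix $c$ is non-scalar and the representation is irreducible. Suppose the type is orientable. If some $c_j$ is non-scalar, take $B_1=I$ and conjugate $c_j$ so that $c$ is non-scalar. Then choose $A_1$ with no zero entries in the eigenbasis of $B_2$; this gives irreducibility. If all $c_j$ are scalar, take the other handles trivial and $A_2,B_2\in\mathrm{SO}(n)$, using that every element of $\mathrm{Spin}(n)$ is a commutator \cite{Goto}.
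\end{proof}

\begin{proposition}\label{irr}
Every connected component of $\cR$ meets $\cR^{\rm irr}$.
\end{proposition}

\begin{proof}
First let $V$ be an irreducible summand which is not absolutely irreducible. It has an invariant complex structure $J$. Multiply $B_1$ and $A_2$ by complex scalars so that $B_1$ has a real eigenvalue and the spectrum of $A_2$ is disjoint from its conjugate. Then $J$ is a real polynomial in $A_2$, the representation is irreducible over $\R$, and some antilinear $L\neq0$ commutes with $B_1$. Replacing $A_1$ by $A_1(I+tL)$ preserves the relation. For small $t\neq0$ the result is irreducible. An operator commuting with it commutes with $J$, hence with $A_1$ and $L$, and so is a real scalar. We may thus assume that all summands are absolutely irreducible.

It now suffices to merge two summands $V_1,V_2$. Scale $A_2$ on $V_1$ so that its spectra on $V_1$ and $V_2$ are disjoint. For any local system $W$, the map $H^1_c(X^\circ,W)\to H^1(X^\circ,W)$ has rank at least $(2g-2)\rk W$. Hence there is a non-split extension $\rho'$ of $V_2$ by $V_1$ which splits near the punctures. Its commutant is scalar, so it is a smooth point of the space of representations with these boundary classes, and all compactly supported classes are tangent to that space.

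Let $\mathfrak p\subset\mathfrak g=\End(\rho')$ be the stabilizer of $V_1$. If no nearby representation were absolutely irreducible, each would preserve the spectral subspace of $A_2$ close to $V_1$. Then $H^1_c(\mathfrak g)\to H^1(\mathfrak g/\mathfrak p)$ would vanish. But $H^2_c(\mathfrak p)$, $H^2_c(\mathfrak g)$ and $H^2_c(\mathfrak g/\mathfrak p)$ have dimensions $2$, $1$ and $0$, so the image of $H^1_c(\mathfrak g)$ in $H^1_c(\mathfrak g/\mathfrak p)$ has codimension one. This contradicts the rank bound. Thus $\rho'$ is a limit of absolutely irreducible representations. So is $V_1\oplus V_2$, being a limit of conjugates of $\rho'$, and curve selection provides a path.
\end{proof}

\section{Moduli of orthogonal Higgs bundles}

Let $\cB$ be the smooth stack of orthogonal filtered bundles with a \emph{framing}, that is, a graded isometry of the graded fibres with $\Gamma$. Write $\Or(\Gamma)$ for the group of graded isometries of $\Gamma$. Let $\cS$ be the stack of framed semistable orthogonal Higgs bundles with arbitrary residue. The residue maps $\cS$ to the vector space $\mathfrak r$ of graded symmetric endomorphisms of $\Gamma$ with total trace zero. For a smooth connected variety $Y$ with a map to $\mathfrak r$, put $\cS_Y=\cS\times_{\mathfrak r}Y$. The following dimension count is in the spirit of \cite{CB}.

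\begin{proposition}\label{normal}
The stack $\cS_Y$ is normal, of dimension $d_\Gamma+\dim Y$, where $d_\Gamma=\langle V,V\rangle+\dim\Or(\Gamma)+1$. It is smooth at the stable points.
\end{proposition}

\begin{proof}
Locally on $\cB$, represent the cohomology of $\fm^{>0}\otimes\Omega$ by a complex of vector bundles $\mathcal K^0\to\mathcal K^1$. Higgs fields with a given residue are the solutions in $\mathcal K^0$ of an affine equation with values in the kernel of the trace $\mathcal K^1\to H^1(K)$. So $\cS_Y$ is locally a zero locus in a smooth stack, of expected dimension
$$\dim Y-\chi(\fh^{>0})+\chi(\fm^{>0}\otimes\Omega)+1=\dim Y+d_\Gamma.$$
By Serre duality, the equations are transverse wherever all symmetric endomorphisms of $(V,\Phi)$ are scalar. We show, by induction on $n\geq1$, that in each fibre over $\mathfrak r$ the remaining locus has dimension at most $d_\Gamma-1$, and at most $d_\Gamma-2$ if $n\geq3$. Then the fibres have dimension at most $d_\Gamma$, and for $n\geq3$ the stack $\cS_Y$ is a local complete intersection which is regular in codimension one, hence normal.

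Some polynomial $\psi$ in a non-scalar symmetric endomorphism is a non-trivial idempotent, or is non-zero with $\psi^2=0$. In the first case $V=V_1\perp V_2$. The decomposition of $\Gamma$ depends on $\dim\Or(\Gamma)-\dim\Or(\Gamma_1)-\dim\Or(\Gamma_2)$ parameters and determines the residues of the $V_i$. By induction the locus has dimension at most $d_\Gamma-2\langle V_1,V_2\rangle+1$, and \eqref{RR} gives the claim.

In the second case $W=\mathrm{im}\,\psi$ is isotropic and $\ker\psi=W^\perp$. Both $W$, with the form $(\psi x,\psi x')\mapsto Q(\psi x,x')$, and $U=W^\perp/W$ are semistable orthogonal Higgs bundles. Let $w,u$ be their ranks. The subspace $\Gamma_W\subset\Gamma$ with its form depends on
$$\dim\Or(\Gamma)-\dim\Or(\Gamma_W)-\dim\Or(\Gamma_U)-b$$
parameters, where $b$ is the dimension of the unipotent radical of the stabilizer of $\Gamma_W$. It determines the residues of $W$ and $U$. Given these two framed objects, $V$ is obtained by two successive extensions, governed by the complexes
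$$\Hom(U,W)^{>0}\to\Hom(U,W)^{>0}\otimes\Omega,\qquad(\Lambda^2W)^{>0}\to(S^2W)^{>0}\otimes\Omega.$$
At each step the stack of choices is empty or has dimension $-\chi+\dim\HH^2$. The two values of $-\chi$ add up to $2\langle U,W\rangle+\langle W,W\rangle+b$. The groups $\HH^2$ are dual to the spaces of Higgs morphisms $W\to U$ and of symmetric Higgs morphisms $W\to W^*$. A morphism is determined by its value at one point, so their dimensions are at most $uw$ and $w(w+1)/2$.

Add these contributions, use induction for $W$ and $U$, and subtract $1$ for rescaling $\psi$. Put $\epsilon=1$ if $u=0$, and $\epsilon=0$ otherwise. The total is smaller than $d_\Gamma$ by at least
$$2\langle W,W\rangle+2\langle U,W\rangle-uw-\tfrac{w(w+1)}2+\epsilon\ \geq\ \tfrac{w(3w-1)}2+uw+\epsilon\ \geq\ 2.\qedhere$$
\end{proof}

The space $\M$ is the quotient of the stable part of $\cS_R$ by the stabilizer of $R$, and its points have automorphism group $\{\pm1\}$. So $\M$ is smooth, and its connected components are irreducible. The $\Or(\Gamma)$-orbit of $R$ has half the dimension of its orbit under all graded automorphisms, whence
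\begin{equation}\label{dim}
\dim\M=1+(g-1)n^2+\frac12\sum_j\Big(n^2-\sum_{\text{columns of }c_j}m^2\Big).
\end{equation}
The tangent space is $\HH^1$ of the complex
$$C^\bullet:\ \fh^{\geq0}\xrightarrow{[\Phi,-]}\fm^R\otimes\Omega,$$
where $\fm^{>0}\subset\fm^R\subset\fm^{\geq0}$ consists of the sections whose graded values are tangent to the orbit of $R$.

\begin{lemma}\label{bundles}
The number of orbits of the stabilizer of $R$ on $\pi_0\cB$ is at most the number of topological types for $\GL(n,\R)$.
\end{lemma}

\begin{proof}
Each real Jordan block of $c_j$ gives a summand of $\Gamma_j$, and so a model orthogonal filtered bundle on the disc. On the boundary circle this model is non-orientable exactly when the weight $1/2$ has odd multiplicity, that is, when the block has negative determinant. We may therefore identify its underlying real bundle with the flat bundle of the block.

A framing extends to a local holomorphic isometry with the sum of the models. It thus gives a real bundle on $\Sigma$ identified over $\partial\Sigma$ with the flat bundles of holonomy $c_j$. If two framed bundles give isomorphic such data, there is a smooth isometry between them which near $D$ is holomorphic and preserves valuations and framings. The line through their Dolbeault operators then joins them in $\cB$. The types are these data modulo the component groups of the centralizers of the $c_j$. Those groups are generated by sign changes on blocks, which also stabilize $R$.
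\end{proof}

\section{The Hitchin functional}

We use Simpson's description of the limit of $(V,t\Phi)$ as $t\to0$ by filtrations \cite{Si2}. Filtrations of $V$ will be finite, increasing, by subbundles, and indexed by $\frac12\Z$. Put
$$\deg F=\tfrac12\sum_p\deg F_p=-\sum_pp\deg\gr_p^FV.$$
Call $F$ \emph{transversal} if $\Phi F_p\subset F_{p+1}\otimes\Omega$. Then $\Phi$ induces a field $\theta$ of degree one on $\gr^FV$, and $(\gr^FV,\theta)$ is a limit of the $(V,t\Phi)$. For semistable $(V,\Phi)$ define
$$E(V)=\max\{\deg F\mid F\text{ transversal}\}.$$

Since $\deg F$ is an average over the two cosets of $\Z$, integer indices suffice. A repeated term is then invariant and can be deleted without decreasing the degree. So the maximum exists and lies in a discrete set. Flags specialize, and saturation does not decrease degrees, so $E$ is upper semicontinuous. It is invariant under rescaling $\Phi$ by $\C^*$, and $E(V\oplus V')\leq E(V)+E(V')$. Finally, $E(V)\geq0$, with equality exactly when $V$ is semistable as a filtered bundle.

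\begin{lemma}\label{energy}
Let $(V,\Phi)$ be semistable.
\begin{enumerate}
\item If $V$ is orthogonal, then $E(V)$ is attained by a self-dual filtration $F$, and $\gr^FV$ is semistable for any such $F$.
\item If $\Phi F'_p\subset F'_{p-1}\otimes\Omega$ for all $p$, then $E(V)\leq-\deg F'$. If equality holds and $(V,\Phi)$ is stable, then $F'$ splits in the category of filtered bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
For two filtrations $F,F'$, put $H_m=\sum_{a+b\leq m}F_a\cap F'_b$ on each $V^{\geq\alpha}$. Its graded sheaves are $\bigoplus_{a+b=m}\gr_a^F\gr_b^{F'}$. Hence its saturation $F*F'$ has degree at least $\deg F+\deg F'$, with equality only if the $H_m$ are already saturated.

(1) Take a maximizing $F$ with integer jumps, and let $F'$ be the filtration dual to it under $Q$. Halving the indices of $F*F'$ gives a transversal filtration of degree at least $E(V)$. It is self-dual, as one sees by splitting $F$ and $F'$ simultaneously over $\C(X)$. Now let $F$ be any maximizing filtration. If $\gr^FV$ were unstable, its maximal destabilizing subbundle $\bigoplus A_p$ would be graded. Replacing $F_{p-1/2}$ by the preimage of $A_p$ in $F_p$ would preserve transversality and increase the degree.

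(2) For transversal $F$ the $H_m$ are invariant, so $0\geq\deg(F*F')\geq\deg F+\deg F'$. If equality holds and $V$ is stable, the $H_m$ jump from $0$ to $V$ at a single $m$. Then $V=\bigoplus_{a+b=m}F_a\cap F'_b$ splits $F'$.
\end{proof}

For a component $Z$ of $\M$, let $E(Z)$ be the minimum of $E$ on $Z$. It is also the value at a general point.

\subsection{Smooth minima}
The next argument adapts the criterion for minima in \cite{Hi,BGG}.

\begin{proposition}\label{smooth}
Suppose that a general $V\in Z$ has a self-dual transversal filtration with $\gr^FV$ stable and $\theta\neq0$. Then, for general $V$, the graded pieces are line bundles $L_1,\dots,L_n$, and the maps $\theta:L_i\to L_{i+1}\otimes\Omega$ are isomorphisms on $X^\circ$.
\end{proposition}

\begin{proof}
By stability and self-duality, $V_0=\gr^FV$ has degrees $-s,-s+1,\dots,s$, with $s>0$. The filtration induces subcomplexes $C^\bullet_{\leq l}$ of $C^\bullet$, with graded pieces
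\begin{equation}\label{graded}
C_l^\bullet:\ \fh_l^{\geq0}\xrightarrow{[\theta,-]}\mathfrak n_{l+1}\otimes\Omega,\qquad\fm_{l+1}^{>0}\subset\mathfrak n_{l+1}\subset\fm_{l+1}^{\geq0},
\end{equation}
where subscripts denote degrees in $\End V_0$. Discard the scalar summand $0\to K$. By stability of $V_0$ and Serre duality, all $\HH^0(C_l^\bullet)$ and $\HH^2(C_l^\bullet)$ then vanish.

The pairs $(V,F)$ with fixed discrete invariants form varieties, one of which dominates $Z$. By generic smoothness, at a general such pair every first order deformation of $V$ carries $F$ with it. That is, $\HH^1(C^\bullet_{\leq0})\to\HH^1(C^\bullet)$ is onto. Counting dimensions, $C_l^\bullet$ is acyclic for $l\geq1$. Its kernel and cokernel are therefore vector bundles without cohomology.

The kernel, and the Serre dual of the cokernel, are subsheaves of $(\End V_0)^{\geq0}$ which commute with $\theta$ and are homogeneous of non-zero degree for the grading. If one is non-zero, it has slope $g-1\geq0$. Since $\End V_0$ is polystable, its saturation $T$ is then a flat subbundle. The image of $T\otimes V_0\to V_0$ is flat and non-zero, and it is proper because $T$ shifts the grading. This contradicts the irreducibility given by Theorem \ref{simpson}. So \eqref{graded} is an isomorphism for $l\geq1$.

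At each point of $X^\circ$, it follows that $[\theta,-]$ is injective on $\fh_l$ for $l\geq1$ and, by duality, on $\fm_l$ for $l\leq-2$. Take $u\neq0$ of degree $s$, and suppose that $u'\in\ker\theta$ has degree $p$ and is independent of $u$. Then $u\wedge u'\in\fh_{s+p}$ commutes with $\theta$, so $p=-s$. In particular the top piece has rank one. Next, $u'\otimes u'\in\fm_{-2s}$ commutes with $\theta$, so $2s=1$ and $n=2$. Since $n\geq3$, the kernel of $\theta$ is a line at every point, which proves the statement.
\end{proof}

\subsection{Singular minima}
The deformations used below are modelled on those of \cite{Hi,Ol}.

\begin{proposition}\label{singular}
Let $V\in Z$ satisfy $E(V)=E(Z)>0$, and let $F$ be as in Lemma \ref{energy}(1). Then $\gr^FV$ is stable.
\end{proposition}

\begin{proof}
Suppose not. Degenerate $\gr^FV$ along a maximal isotropic graded subobject and a graded Jordan--H\"older filtration of that subobject. A graded object without proper graded subobjects is stable. So we obtain an orthogonal sum $V_0$ of pairwise non-isomorphic stable graded orthogonal objects $U_i$, and of hyperbolic objects $W\oplus W^*$ with $W$ stable and graded. The sum is not stable. Writing $\varepsilon(A)=-\sum p\deg A_p$ for a graded object $A$, we have $\varepsilon(V_0)=E(Z)$. Frame $V_0$, and let $R_0$ be its residue.

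We claim that $E\geq E(Z)$ on the connected component of $V_0$ in $\cS_{R_0}$. There is a smooth connected curve $Y$ with a map to $\cS$, sending one point $0$ to $V_0$ and every other $y$ to a point of $Z$ with its field rescaled by some $t(y)\neq0$. By Proposition \ref{normal}, the connected component $\cS'$ of $\cS_Y$ containing this section is irreducible. Its stable locus over $Y\setminus\{0\}$ is therefore dense and connected, and rescaling by $t(y)^{-1}$ maps it into $Z$. By semicontinuity $E\geq E(Z)$ on $\cS'$, which proves the claim.

We now contradict the claim. Some summand has $\theta\neq0$. If it is some $W$, put $V'=W$. Otherwise it is $U_1$, say, and we take for $V'$ a summand $U_1\oplus U_2$ or $U_1\oplus W\oplus W^*$. In the last case $W$ has zero field. We place it in degree zero and twist it by a general line bundle of degree zero, so that the three summands are non-isomorphic.

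The lowest and highest pieces of a stable graded object $A$ satisfy $\deg A_-\geq0\geq\deg A_+$, with strict inequalities if $\theta\neq0$. By \eqref{RR}, $H^1(\Hom(A_-,B_+)^{\geq0})\neq0$ whenever $A,B$ are stable and graded and $A$ has non-zero field. If $V'=W$, let $\xi$ be a Dolbeault form, supported away from $D$, representing a non-zero class for $A=B=W$. Otherwise, add such forms for $A=U_1$ and each other summand $B$, and let $\xi$ be this sum minus its transpose. In every case $\xi$ is homogeneous of some degree $l>0$, and $\theta\xi=\xi\theta=0$. So $(\bar\partial+t\xi,\theta)$ defines a Higgs bundle $V'_t$. It has a holomorphic filtration $F'_p=\bigoplus_{q\geq-p}V'_q$ as in Lemma \ref{energy}(2), with $\deg F'=-\varepsilon(V')$.

For $t\neq0$, $V'_t$ is stable. Indeed, the associated graded of a proper non-zero invariant subbundle of non-negative degree would be a partial sum $A$ of the stable summands. If $B$ is the complementary sum, the subbundle is the graph of a smooth map $u:A\to B$ which raises degrees, and which is holomorphic and filtered near $D$. The degree $l$ part of the holomorphicity condition is $\bar\partial u_l+t\xi_{BA}=0$, whereas $[\xi_{BA}]\neq0$ by construction. In the same way, a splitting of $F'$ would make $\xi$ exact. Hence $E(V'_t)<\varepsilon(V')$.

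Replace $V'$ by $V'_t$ in $V_0$; if $V'=W$, also replace $W^*$ by the dual of $V_t'$. This is a deformation of $V_0$ in $\cS_{R_0}$. By Lemma \ref{energy}(2) and subadditivity, it has $E<\varepsilon(V_0)=E(Z)$, a contradiction.
\end{proof}

\section{Connected components of the space of orthogonal Higgs bundles}\label{compM}

We call $Z$ a \emph{Hitchin component} if $E(Z)>0$. We shall see that, as for closed surfaces, its general point is a companion matrix determined by its characteristic polynomial.

\begin{proposition}\label{ordinary}
The number of components with $E(Z)=0$ is at most the number of topological types.
\end{proposition}

\begin{proof}
Map $Y=\C$ to $\mathfrak r$ by $t\mapsto tR$. Consider the open substack of $\cS_Y$ where the filtered bundle is semistable and lies in a given component of $\cB$. If non-empty, it is connected, by scaling $(\Phi,t)$ to zero. So it is irreducible, by Proposition \ref{normal}. Hence its stable points with $t\neq0$ map, by $\Phi\mapsto\Phi/t$, to a single component of $\M$. Every $Z$ with $E(Z)=0$ arises in this way, and Lemma \ref{bundles} applies.
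\end{proof}

\subsection{The Hitchin base}
The description by Newton polygons goes back to \cite{BK,SWW}; see also \cite{LL}. Near $x_j$, write the eigenvalues of $\Phi$ as $y\,dz/z$. For an eigenvalue $r$ of $R_j$, the \emph{columns at $r$} are the columns $(\lambda,m)$ of $c_j$ with $|\lambda|$ corresponding to $r$. Let $\ell_a$ be the number of these with $m\geq a$. With $t=y-r$, let $I_r\subset\C[[z,t]]$ be generated by the monomials
\begin{equation}\label{monomials}
z^it^{\ell_{i+1}+\ell_{i+2}+\cdots},\qquad0\leq i\leq\max m.
\end{equation}
Let $\cH$ be the set of $P=y^n+p_1y^{n-1}+\dots+p_n$, with $p_i\in H^0(\Omega^i)$, which lie in all the $I_r$ at all punctures.

\begin{lemma}\label{base}
The set $\cH$ is an affine space of dimension \eqref{dim} containing the characteristic polynomial of every point of $\M$. A general $P\in\cH$ is irreducible, and remains so over each connected unramified double cover of $X^\circ$. Its branches at $(x_j,r)$ are $z=u_at^{\ell_a}+\cdots$, one for each $\ell_a>0$, where the $u_a$ are non-zero and are distinct for equal $\ell_a$.
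\end{lemma}

\begin{proof}
Write $\Phi=\varphi(z)dz/z$ in a frame of $V^{\geq0}$. The order at $r$ of the greatest common divisor of the $(n-i)$-minors of $y-\varphi(0)$ is the least colength of a $\C[t]$-submodule with $i$ generators in the generalized eigenspace. Such a submodule induces submodules with $i$ generators in the pieces of the graded fibre. So this order is at least $\ell_{i+1}+\ell_{i+2}+\cdots$. Expanding $\det(y-\varphi(z))$ shows that it lies in $I_r$.

Let $\mathcal I$ be the sheaf of polynomials of degree less than $n$ lying in all the $I_r$. Filter it by degree in $y$. The quotients are $\Omega^i(-\sum_jo_{ij}x_j)$ for $1\leq i\leq n$, where $o_{ij}$ is the least $o$ with $\sum\min(m,o)\geq i$, the sum being over all columns of $c_j$. We have $1\leq o_{ij}\leq i$ and $\sum_io_{ij}=\sum m(m+1)/2$. The top quotient is $K$, and the others have degree at least $2g$. So $\mathcal I$ is globally generated, $H^1(\mathcal I)=H^1(K)$, and $h^0(\mathcal I)$ equals \eqref{dim}. The obstruction in $H^1(K)$ to the non-emptiness of $\cH$ is $\sum\tr R_j=0$.

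By global generation, the coefficients in $P$ of the monomials \eqref{monomials} with $i\geq1$ are general. These, with the one for $i=0$, are all the lattice points of the Newton polygon, which gives the branches. Finally, if $q$ ranges over a space of constant terms of dimension at least two, the linear system spanned by $P$ and the $q$ is not composed with a pencil. By Bertini's theorem a general $P+q$ is irreducible, over $\C(X)$ or any given finite extension.
\end{proof}

\subsection{The Hitchin components}
A \emph{root} is an algebraic line bundle $M$ on $X^\circ$ with an isomorphism $M^2\cong K^{n-1}$. Roots form a torsor under $\Hom(\pi,\pm1)$. Near $x_j$ there is a generator $e$ of $M$ with $e^2=z^{\kappa_j}(dz/z)^{n-1}$ and $\kappa_j\in\{0,1\}$. Call $M$ \emph{admissible} if every $(-1)^{\kappa_j}c_j$ is balanced.

For $P\in\cH$, let $V(P,M)=M\otimes\mathrm{Sym}(K^{-1})/(P)$ on $X^\circ$, with $\Phi$ given by multiplication by $y$. Give it the non-degenerate form which extracts the coefficient of $y^{n-1}$ from a product. By Euler's formula, near a puncture this is
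$$Q(fe,f'e)=z^{\kappa_j}\tr(ff'/P_y),\qquad P_y=\partial P/\partial y.$$

\begin{lemma}\label{parity}
Let $P\in\cH$ be general. Consider valuations which make $V(P,M)$ a point of $\M$ and for which all $V^{\geq\alpha}$ are modules over the normalized spectral curve. They exist if and only if $M$ is admissible. In that case they are unique, and $E(V(P,M))>0$.
\end{lemma}

\begin{proof}
Work at $(x_j,r)$, with $\kappa=\kappa_j$. Such a valuation is a direct sum over the branches. On branch $a$, with idempotent $1_a$, the function $t$ is a uniformizer. So the valuation is given by a non-decreasing sequence
$$w_a(i)=v(t^i1_ae)-\kappa/2,\qquad w_a(i+\ell_a)=w_a(i)+1.$$
In each weight, branch $a$ contributes at most one Jordan block to the residue, and the sizes of its blocks add up to $\ell_a$. But $\ell_a$ is the sum, over the weights, of the sizes of the $a$-th largest blocks of $R_j$ at $r$. By induction on $a$, the residue is $R_j$ exactly when branch $a$ carries the $a$-th largest block in each weight. Equivalently, it carries one weight for each column at $r$ with $m\geq a$. This determines $w_a$ up to translation of $i$, and the multiset of its values is symmetric about $0$.

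By Lemma \ref{base}, the order $d_a$ of $P_y$ on branch $a$ satisfies
$$d_a+1=\sum_b\min(\ell_a,\ell_b)=\sum_{\text{columns at }r,\ m\geq a}m.$$
The trace of the fractional ideal $(t^i)$ lies in $z\C[[z]]$ exactly when $i\geq1$. So self-duality of the valuation means that
\begin{equation}\label{selfdual}
w_a(i)+w_a(d_a-i)=0\quad\text{for all }i.
\end{equation}
At most one translate satisfies this. One does exactly when the number of zeros of $w_a$ is congruent to $d_a+1$ modulo $2$.

The zeros correspond to the columns at $r$ with $m\geq a$ and $(-1)^\kappa\lambda>0$. Let $n_m^\pm$ count the columns at $r$ of length $m$ with $\pm(-1)^\kappa\lambda>0$. Non-real columns occur in conjugate pairs. Taking differences in $a$, the congruences become
$$n_m^+\equiv m(n_m^++n_m^-)\pmod2\quad\text{for all }m.$$
Thus $n_m^-$ must be even for odd $m$, and $n_m^+$ must be even for even $m$. Taken over all $r$, this says that $(-1)^\kappa c_j$ is balanced. The resulting Higgs bundle has degree zero by self-duality, and is stable because $P$ is irreducible.

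Finally, $w_a(i+1)-w_a(i)\leq1$, so \eqref{selfdual} gives $w_a(0)\geq-d_a/2\geq-(n-1)/2$. The subbundle $M$ therefore has degree at least $\frac{n-1}2(\deg\Omega-k)=(n-1)(g-1)>0$.
\end{proof}

\begin{theorem}\label{hitchin}
The Hitchin components of $\M$ are in bijection with the admissible roots. The component $Z_M$ has a dense Zariski open subset consisting of the $V(P,M)$, with $P$ in a Zariski open subset of $\cH$.
\end{theorem}

\begin{proof}
Let $M$ be admissible. Since $\dim\M=\dim\cH$, the map $\M\to\cH$ is a finite covering over a dense Zariski open set. After shrinking this set, $P\mapsto V(P,M)$ is a continuous section, so its image is Zariski open in a component $Z_M$. By Lemma \ref{parity}, $E(Z_M)>0$. An isomorphism $V(P,M)\cong V(P,M')$ would trivialize, over the spectral curve, the double cover defined by $M'M^{-1}$. By Lemma \ref{base}, distinct roots thus give distinct components.

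Conversely, let $E(Z)>0$. By Propositions \ref{smooth} and \ref{singular}, a general $V\in Z$ is generated on $X^\circ$ by $M=L_1$ under $\Phi$. Self-duality of the flag gives $Q(e,\Phi^ie)=0$ for $i<n-1$, and $Q(e,\Phi^{n-1}e)$ makes $M$ a root. So $V=V(P,M)$ on $X^\circ$. We must show that $P$ is general and that the valuations are as in Lemma \ref{parity}.

Since $\deg L_1>0$, \eqref{RR} and Serre duality give $h^0((L_1^2)^{>0}\otimes\Omega)\geq2$. Adding such a section $q$ to $\Phi$ preserves the residue and the stable graded object, and changes $P$ into $P-q$. By Bertini's theorem, as above, the general spectral curve in $Z$ is integral. Let $S$ be its normalization, and let $\cA$ be the sheaf of sections of $(\End V)^{\geq0}$ commuting with $\Phi$. It is an order in $\C(S)$ and consists of symmetric endomorphisms.

The differential of $C^\bullet$ is then injective, and its cokernel modulo torsion is $\cA^*\otimes K$. Hence $T_VZ$ surjects onto $H^0(\cA^*\otimes K)$, by
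$$\dot\Phi\longmapsto\big(\psi\mapsto\tr(\dot\Phi\psi)=\tr_{S/X}(\dot\vartheta\,\psi)\big),$$
where $\dot\vartheta$ is the variation of the eigenvalue $1$-form $\vartheta$. We now argue as for equigeneric families of plane curves \cite{DH}. Over a dense open subset of $Z$, the curves $S$ form a smooth family with constant ramification over $D$. Away from $D$, write $\vartheta=y\,dz$; then $\dot\vartheta=\dot y\,dz-\dot z\,dy$ is holomorphic on $S$. Over $D$, use a root of $z$ as coordinate; then $\vartheta$ has at most a simple pole with constant residue, so $\dot\vartheta$ is again holomorphic. Thus $h^1(\cA)$ is at most the genus of $S$. This forces $\cA$ to be the maximal order.

So all $V^{\geq\alpha}$ are modules over $S$. For given $P$, this leaves only countably many possibilities for $V$. Hence $Z\to\cH$ is generically finite, and so it is dominant. By Lemma \ref{parity}, $M$ is admissible and $Z=Z_M$.
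\end{proof}

\begin{proposition}\label{closed}
The preimage in $\Hom_c$ of a Hitchin component is open and closed.
\end{proposition}

\begin{proof}
By Proposition \ref{homeo}, it suffices to show that a semistable limit $V$ of points of $Z$ is stable. A general point of $Z$ has a full transversal flag whose proper non-zero terms have positive degree. By specialization, so does $V$. By semistability none of these terms is invariant, so all the maps $L_i\to L_{i+1}\otimes\Omega$ are non-zero. The proper non-zero graded invariant subbundles of $\gr V$ are then the $L_i\oplus\dots\oplus L_n$ with $i>1$, and these have negative degree. Hence $\gr V$ and $V$ are stable.
\end{proof}

\section{Connected components of spaces of representations}

\begin{theorem}\label{GL}
The components of $\cR$ are the $Z_M$, for $M$ admissible, and exactly one further component in each topological type.
\end{theorem}

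\begin{proof}
By Proposition \ref{closed}, each $Z_M$ is a component of $\cR$. By Propositions \ref{homeo}, \ref{irr} and \ref{ordinary}, the number of other components is at most the number of types. It therefore suffices to find in each type a reductive representation outside all $Z_M$.

For $n$ even, $V(P,M)$ has an isotropic subbundle of rank $n/2$, so it is orientable, and Proposition \ref{nonempty} settles the non-orientable types. For $n$ odd, twisting by the sign of the determinant reduces us to orientable types. In an orientable type, take $\rho$ with $B_1=I$ as in Proposition \ref{nonempty}. Multiplying $A_1$ by a loop of class $\zeta$ gives a loop in $\Hom_c$. The associated bundle on the torus $S^1\times a_1$ has $w_2\neq0$.

Suppose that $\rho\in Z_M$. By Proposition \ref{closed} the whole loop lies over $Z_M$. Since $Z_M$ is a complex manifold, we can move the loop into the Zariski open set of Theorem \ref{hitchin}. Its bundle is then the family $V(P,M)$, up to a twist by a real line bundle on $S^1$. On $X^\circ$ that family extends over the affine space $\cH$, and it is orientable along $a_1$, so it is trivial on $S^1\times a_1$. Thus our bundle is pulled back from $S^1$ and has $w_2=0$, a contradiction.
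\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing by $|\det|^{1/n}$ retracts $\cR$ onto the representations in $\SL^\pm(n,\R)$. The space $\cR_{\PGL(n,\R)}(\cC)$ is the union of these retracts, over all lifts of $\cC$ with $\prod\det c_j=1$, modulo the finite group $\Hom(\pi,\pm1)$. The same description holds for types, since projective bundles on $\Sigma$ lift uniquely up to a real line bundle. By Theorem \ref{GL}, the non-Hitchin components therefore correspond to the types, which are counted in Proposition \ref{types}.

The group $\Hom(\pi,\pm1)$ acts simply transitively on roots. To count the Hitchin components we may thus fix $M$ to be a square root of $K^{n-1}$ on $X$, so that all $\kappa_j\equiv n-1$. A balanced matrix has positive determinant. Hence the lifts for which $M$ is admissible satisfy $\prod\det c_j=1$, and there are $\prod\tau(C_j)$ of them.
\end{proof}

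\section{Surfaces of genus one}

Sections \ref{prelim} and \ref{top}, the smoothness of $\M$, Lemmas \ref{bundles} and \ref{energy} and Proposition \ref{smooth} hold for $g=1$ with the same proofs. So does Proposition \ref{closed}, for any component as in Proposition \ref{smooth}.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Here $R=0$, and our Higgs bundles are equivariant Higgs bundles on a compact Galois cover of $X$. In this case the correspondence is a homeomorphism on the whole moduli space of polystable objects; see \cite[\S3]{ALS} and \cite[Theorem 3.1]{Shu}. So each connected component of $\cS_0$ maps into one component of $\cR$. Consider the minimum of $E$ on it.

If the minimum is zero, the component contains a semistable bundle with $\Phi=0$. By Lemma \ref{bundles}, the number of components of $\cR$ obtained in this way is at most the number of types. Conversely, every type contains an orthogonal representation, by Got\^o's argument \cite{Goto}. Indeed, each component of $\mathrm{Pin}(n)$ contains an element $B$ normalizing a maximal torus and fixing only finitely many of its points. For $n$ even, take a signed permutation with one or two cycles, all negative; for $n$ odd, take lifts of $\pm$ a Coxeter element. Then $A\mapsto[A,B]$ maps the torus onto itself. Since $[A,B]=[AB,B]=[B,A]^{-1}$, every element of $\mathrm{Spin}(n)$ is a commutator of elements in any two prescribed components. So there is exactly one such component in each type.

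Suppose the minimum is positive. The degenerations and deformations in the proof of Proposition \ref{singular} stay in $\cS_0$, so normality is not needed, and the classes $\xi$ exist for $g\geq1$. Thus $\gr^FV$ is stable at each minimum, and Proposition \ref{smooth} applies. We obtain an orthogonal graded Higgs bundle $L_1\oplus\dots\oplus L_n$ with zero residue, whose maps $L_i\to L_{i+1}\otimes\Omega$ are isomorphisms on $X^\circ$, and for which \eqref{graded} is an isomorphism for $l\geq1$. Call such an object a \emph{minimal chain}. It is determined by the root $M=L_1$ and by the valuations of the vectors $e_i=(z\theta/dz)^{i-1}e$. The conditions on these valuations are local. So the number of minimal chains with root $M$ depends only on the $c_j$ and $\kappa_j$, and not on $g$.

Put $\alpha_{ij}=v(e_{i+1})-v(e_i)>0$ at $x_j$, so that $\alpha_{ij}=\alpha_{n-i,j}$. For $i\leq n/2$, multiply $e_{n-i}\wedge e_n\in\fh_{n-i-1}$ by a power of $z$ so that its valuation lies in $[0,1)$. Its image under \eqref{graded} is not in $z\fm^{>0}$, and has valuation larger by $\alpha_{ij}$. Hence $\alpha_{ij}\leq1$, and
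$$\deg L_i-\deg L_{i+1}=2g-2+\sum_j(1-\alpha_{ij})\geq0.$$
All $\alpha_{ij}$ equal $1$ exactly when all $c_j$ are scalar. In that case, for $g=1$, the chain is not stable, so there is no component with positive minimum.

Otherwise every minimal chain is stable, for all $g\geq1$. At such a point $\HH^1(C_{\leq0}^\bullet)=\HH^1(C^\bullet)$, and deformations with a filtration are unobstructed. So all nearby points of $\M$ carry a flag. Their graded object is the same chain, because the $\alpha_{ij}\in(0,1]$ cannot drop by an integer and the degrees are constant. Hence minimal chains correspond bijectively to the components as in Proposition \ref{smooth}, and these are components of $\cR$ by Proposition \ref{closed}. Theorem \ref{hitchin}, applied in genus two, shows that there is one minimal chain for each admissible root and none for the others. Thus Theorem \ref{GL} holds, and we pass to $\PGL(n,\R)$ as before.
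\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Lift to unipotent $c_1$. It is a single Jordan block, so $\cR=\cR^{\rm irr}\cong\M$. Let $X$ be an elliptic curve with origin $x_1$ and flat coordinate $z$. Writing the eigenvalues of $\Phi$ as $\eta\,dz$, the spectral curves are
$$\eta^3+q_1\eta^2+q_2\eta+q_3+q_4\wp(z)=0,\qquad q_i\in\C.$$
A general one is smooth in the total space of $\Omega$ and totally ramified over $x_1$. It is hyperelliptic of genus $4$, with involution $z\mapsto-z$. Its Weierstrass points are the point over $x_1$ and the three triples over the non-zero half-periods.

The points of $\M$ with this spectral curve are the direct images of its theta characteristics. These correspond to subsets of odd size of the ten Weierstrass points modulo complements, hence to subsets of odd size of the union of the three triples. The sizes of the intersections with the triples are invariant under monodromy, and they take $32$ values. So a non-empty Zariski open subset of $\M$ has at least $32$ components. Since $\M$ is smooth, it has at least as many. Dividing by $\Hom(\pi,\pm1)$, which has order $4$, leaves at least $8$.
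\end{proof}

\begin{proof}[Proof of Corollary \ref{fuchs}]
The classes of the images of the elliptic generators are locally constant. A class of order dividing $m$ in $\PGL(2r+1,\R)=\SL(2r+1,\R)$ is given by a multiset of $r$ angles $2\pi l/m$, with $0\leq l\leq m/2$. The eigenvalue $1$ has odd multiplicity and $-1$ has even multiplicity, so $\tau=1$. Also $\sigma=1$ if no $l$ equals $m/2$, and $\sigma=0$ otherwise. Now sum the counts of Theorems \ref{main} and \ref{main2}(1).
\end{proof}

\end{document}
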